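\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\C{\mathbf{C}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\A{\mathbf{A}}
\newcommand\PP{\mathbf{P}}
\newcommand\kk{\mathbf{k}}
\newcommand\Gm{\mathbf{G}_m}
\newcommand\GL{\mathrm{GL}}
\newcommand\B{\mathrm{B}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Proj{Proj}

\title{Approximating classifying spaces\\ by elementary Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ekedahl's theorem that the classifying space of a
complex reductive group with centre of positive dimension can be approximated,
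up to any given degree, by a smooth projective variety carrying an algebraic
torsor. The proof rests on the Hessian of one explicit function. It needs
neither a stratification nor any Lefschetz theorem, and it gives an
approximation in homotopy as well as in cohomology.
\end{abstract}

The punctured space $\C^{n+1}\setminus\{0\}$ is highly connected when $n$ is
large, and so its quotient $\PP^n$ by $\Gm$ is a good approximation to $\B\Gm$.
Any linear algebraic group $H$ acts freely on highly connected open subsets $U$
of suitable representations, but the quotient $M=U/H$ is seldom projective. The
remedy, due to Godeaux and Serre \cite{Se}, is to compactify $M$ with a boundary
of large codimension and to pass to a linear section $X$ that misses the
boundary. Atiyah and Hirzebruch \cite[Prop.~6.6]{AH} approximated
$\B(G\times\Gm)$ in this way for finite $G$. Ekedahl \cite[Thm.~1.3]{Ek}
obtained approximations in integral cohomology for all reductive $H$ with centre
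of positive dimension, and conjectured that they also exist in homotopy.

The difficulty is to control the topology of $X$. Ekedahl works upstairs, in the
representation. He computes the contribution of the unstable points by induction
over their Kempf--Kirwan stratification and then applies Poincar\'e duality
twice. The shortest argument that we know of in the literature is Totaro's,
recorded for certain groups $G\times\Gm$ by Pirutka and Yagita \cite[\S4]{PY}.
It compares $X$ directly with $M$, and it yields the homotopy statement too. The
comparison, however, is made by quoting the Lefschetz theorem for
quasi-projective varieties (\cite{HL}, \cite[II.1.2]{GM}), whose proof requires
Whitney stratifications and Morse theory on stratified spaces.

We follow Totaro in comparing $X$ with $M$, and we show that this machinery can
be left out. Because $X$ is \emph{disjoint} from the boundary, the size of the
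equations of $X$ divided by the size of the equations of the boundary is a
proper function on the manifold $M$. The Cauchy--Schwarz inequality bounds the
indices of its critical points from below, and that is all one needs. The
function is a variant of the one in Bott's proof of the classical Lefschetz
theorem \cite{Bo}, and the step from the Levi form to the index is the familiar
one of \cite{AF,Bo}. What we add is a denominator that vanishes along the
boundary, and the observation that it contributes with the favourable sign. The
contribution of this note is thus the proof and not the statement. Its
ingredients are the existence of affine quotients, Bertini's theorem and a
textbook lemma of Morse theory.

\section{The approximation}

We work over $\C$ until Subsection~\ref{ss:algebraic}. Reductive groups may be
disconnected, and groups act on the left. For an $H$-torsor $P\to X$ and a
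character $\chi$ of $H$, we write $L_\chi$ for the line bundle on $X$ whose
local sections are the functions $s$ on $P$ with $s(hp)=\chi(h)s(p)$. A map is
\emph{$d$-connected} if it is bijective on $\pi_i$ for $i<d$ and surjective on
$\pi_d$. Such a map induces an isomorphism on $H^i(-,\Z)$ for $i<d$.

We recall two standard facts. The first is from invariant theory
\cite[Ch.~1, \S2]{MFK}.
\begin{itemize}
\item[(A)] If a reductive group $H$ acts on an affine variety $A$, then
$\C[A]^H$ is finitely generated and $A\to\Spec\C[A]^H$ is surjective. For a
closed reductive subgroup $H\subseteq\GL_r$ acting on $A=\GL_r$ by
multiplication, this map is the $H$-torsor $\GL_r\to H\backslash\GL_r$, and its
base is smooth.
\end{itemize}
The second is \cite[Lemma~22.5]{Mi}. The \emph{index} of a critical point,
degenerate or not, is the largest dimension of a subspace on which the Hessian
is negative definite.
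\begin{itemize}
\item[(B)] Let $\varphi$ be a smooth function on a manifold $M$, with minimum
$0$ and with all the sets $\varphi^{-1}[0,t]$ compact. If $X=\varphi^{-1}(0)$ is
a manifold and every critical point outside $X$ has index $\ge\nu$, then
$\pi_i(M,X)=0$ for $0\le i<\nu$.
\end{itemize}
(One proves (B) by perturbing $\varphi$ to a Morse function, which builds $M$
from a small neighbourhood of $X$ by attaching cells of dimension $\ge\nu$.)

Let now $H$ be reductive with centre of positive dimension. We fix a central
cocharacter $\lambda\colon\Gm\to H$ and a character $\chi$ such that
$\chi(\lambda(t))$ is a positive power of $t$. These exist. The identity
component of the centre is a non-trivial torus, so it has a non-trivial
cocharacter $\lambda$. In a faithful representation $\lambda$ has a weight space
of non-zero weight. That space is $H$-stable, and its determinant or the inverse
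of its determinant will do for $\chi$. When $H$ is given as $G\times\Gm$ we take
for $\lambda$ and $\chi$ the inclusion of, and the projection to, the second
factor.

\begin{lemma}\label{embedding}
There is a closed embedding $H\subseteq\GL_r$ for which all weights of $\lambda$
are positive and $\det|_H$ is a positive power of $\chi$.
\end{lemma}
\begin{proof}
Take a faithful representation $W$. After adding $(\det W)^{-1}$ to it we may
suppose that its determinant is trivial. For large $j$ the faithful
representation $(W\otimes\chi^j)\oplus\chi$ has both properties.
\end{proof}

We fix such an embedding. For $n\ge r$ let $E$ be the space of $r\times n$
matrices, on which $H$ acts by left multiplication, and let $U\subseteq E$
consist of the matrices of rank $r$. The complement $E\setminus U$ has
codimension $c:=n-r+1$. This choice of $U$ is also the one made in \cite{Ek}.

\begin{lemma}\label{quotient}
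There are a projective variety $Y\subseteq\PP^N$, a smooth open subset
$M\subseteq Y$ and an $H$-torsor $U\to M$ such that $\mathcal O(1)|_M$ is a
positive power of $L_\chi$ and $Z:=Y\setminus M$ satisfies
\[
\dim Z\le\dim M+\dim H-c .
\]
\end{lemma}
\begin{proof}
Put $R_k:=\{f\in\C[E] : f(hx)=\det(h)^kf(x)\text{ for all }h\in H\}$. The domain
$R:=\bigoplus_{k\ge0}R_k$ is the ring of invariants of $E\times\A^1$, with $H$
acting on $\A^1$ by $\det^{-1}$, so it is finitely generated by (A). Moreover
$R_0=\C$, because $\lambda$ contracts $E$ to the origin. Hence $Y:=\Proj R$ is a
projective variety. For $f\in R_k$ with $k>0$, the open set $Y_f$ where $f\ne0$
is $\Spec\C[E_f]^H$. By (A) the maps $E_f\to Y_f$ are surjective, and they glue
to a surjection $q\colon\bigcup_fE_f\to Y$ with $q^{-1}(Y_f)=E_f$.

The $r\times r$ minors $\Delta$ lie in $R_1$. Let $M$ be the union of the
$Y_\Delta$, so that $q^{-1}(M)=U$. Factoring out the invertible $r\times r$
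submatrix gives an equivariant isomorphism
$E_\Delta\cong\GL_r\times\A^{r(n-r)}$, with trivial action on the second factor.
Thus $E_\Delta\to Y_\Delta$ is the product of $\GL_r\to H\backslash\GL_r$ with
an affine space. It follows that $M$ is smooth of dimension $\dim E-\dim H$ and
that $U\to M$ is an $H$-torsor. Every point of $Z$ is the image of a point of
$E\setminus U$, whence $\dim Z\le\dim E-c$, as required.

Finally, embed $Y$ by means of $R_k$ for a sufficiently divisible $k$. On $M$
the elements of $R_k$ are sections of $L_{\det}^{\otimes k}$ with no common
zero, so $\mathcal O(1)|_M\cong L_{\det}^{\otimes k}$. This is a positive power
of $L_\chi$.
\end{proof}

The next proposition is the heart of the matter. It is a special case of the
theorem in \cite[II.1.2]{GM}, and the point is that it can be proved directly.

\begin{proposition}\label{morse}
Let $Z\subseteq Y\subseteq\PP^N$ be closed algebraic subsets with
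$M=Y\setminus Z$ smooth of pure dimension $m$. Let $f=(f_1,\dots,f_a)$ be linear
forms whose common zero set $X$ in $Y$ is a non-empty manifold disjoint from
$Z$. Then the inclusion $X\to M$ is $(m-a)$-connected.
\end{proposition}
\begin{proof}
Let $z=(z_0,\dots,z_N)$ be the homogeneous coordinates, and let $g$ be a tuple
of forms of a common degree $b$ whose zero set is $Z$. Using the standard
Hermitian norms, put
\[
\varphi:=\frac{\|f\|^{2(b+1)}}{\|g\|^2\,\|z\|^2}.
\]
This is homogeneous of degree zero, so it is a smooth function on $M$, and its
zero set is $X$. As $X\cap Z=\emptyset$, the numerator and the denominator have
no common zero on $Y$. Hence $\varphi$ extends to a continuous map
$Y\to[0,\infty]$ that takes the value $\infty$ exactly on $Z$, and the sets
$\varphi^{-1}[0,t]$ are compact. By (B) it is enough to show that a critical
point $x\notin X$ has index at least $m-a+1$.

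Choose holomorphic coordinates on $M$ centred at $x$, and normalise $z$ by
setting equal to $1$ a homogeneous coordinate that is non-zero at $x$. Then $f$,
$g$ and $z$ become vector-valued holomorphic functions, all non-zero at the
origin. For any such function $F$ and any $v\in\C^m$ we have
\[
\ell_F(v):=\frac{\partial^2}{\partial t\,\partial\bar t}
\log\|F(tv)\|^2\Big|_{t=0}
=\frac{\|F\|^2\|\partial_vF\|^2-|\langle\partial_vF,F\rangle|^2}{\|F\|^4}(0).
\]
By Cauchy--Schwarz, $\ell_F(v)\ge0$, with equality precisely when
$\partial_vF(0)\in\C F(0)$. So $\ell_g\ge0$, and $\ell_z(v)>0$ for $v\ne0$
because $M\to\PP^N$ is an immersion. On the other hand, $\ell_f$ vanishes on the
kernel $S$ of the linear map $\C^m\to\C^a/\C f(0)$ given by
$v\mapsto\partial_vf(0)$, and $\dim_\C S\ge m-a+1$.

Let $Q$ be the real Hessian form of $\log\varphi$ at $x$. Since $x$ is critical,
$Q$ is a positive multiple of the Hessian of $\varphi$. The Laplacian in the
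variable $t$ is $4\,\partial^2/\partial t\,\partial\bar t$, and therefore
\[
Q(v)+Q(iv)=4\bigl((b+1)\ell_f(v)-\ell_g(v)-\ell_z(v)\bigr)<0
\qquad\text{for }0\ne v\in S.
\]
Write $S=S_-\oplus S_+$ as a real vector space, with $Q$ negative definite on
$S_-$ and $Q\ge0$ on $S_+$. The inequality shows that $Q$ is negative definite
on $iS_+$ as well. One of $S_-$ and $iS_+$ has real dimension at least
$\dim_\C S\ge m-a+1$, which is the required bound.
\end{proof}

We can now prove the main theorem. Ekedahl's statement for degrees $\le K$
follows on taking $d>K$.

\begin{theorem}\label{main}
Let $H$ be a complex reductive group, not necessarily connected, whose centre
has positive dimension, and let $d\ge1$. There are a smooth connected projective
variety $X$ of dimension $d$ and an algebraic $H$-torsor $P\to X$ whose
classifying map $X\to\B H$ is $d$-connected. In particular
$H^i(\B H,\Z)\to H^i(X,\Z)$ is an isomorphism for all $i<d$.

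When $H=G\times\Gm$, we can arrange in addition that the $\Gm$-torsor
$P/G\to X$ defines an ample line bundle.
\end{theorem}
\begin{proof}
Choose $n$ so large that $c>\dim H+d$, and take $Y$, $M$ and $Z$ from
Lemma~\ref{quotient}. Put $m:=\dim M$ and $a:=m-d$. Then $a\ge1$ and
$a>\dim Z$. A general linear section $X$ of $Y$ of codimension $a$ therefore
misses $Z$. It is non-empty and projective, and by Bertini's theorem it is
smooth of dimension $d$. Let $P\to X$ be the restriction of the torsor $U\to M$.
Its classifying map is the composite
\[
X\longrightarrow M\longrightarrow\B H.
\]
The first map is $d$-connected by Proposition~\ref{morse}. The homotopy fibre of
the second is $U$. Being the complement of a subvariety of complex codimension
$c$ in a vector space, $U$ is $(2c-2)$-connected, so the second map is
$d$-connected too. Hence so is the composite, and in particular $X$ is
connected.

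By Lemma~\ref{quotient} a positive power of $L_\chi|_X$ is $\mathcal O_X(1)$, so
$L_\chi|_X$ is ample. For $H=G\times\Gm$ this is the line bundle of $P/G\to X$.
\end{proof}

\begin{remark}
(i) The theorem includes the homotopy approximation conjectured in the remark
following \cite[Thm.~1.3]{Ek}. It also gives the refinement noted there, that in
degree $d$ the map on cohomology is injective with torsion-free cokernel.
Indeed, the relative homology of $X\to\B H$ vanishes in degrees $\le d$, so the
relative cohomology vanishes in degree $d$ and is torsion-free in degree $d+1$.

(ii) We never had to determine which points of $E$ are unstable, or what the
singularities of $Y$ look like. The only information used about $Z$ is a bound
on its dimension.

(iii) With the opposite sign convention for the line bundle of a $\Gm$-torsor,
one composes the action on $P$ with inversion in the factor $\Gm$.
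\end{remark}

\subsection{Algebraic version}\label{ss:algebraic}

Ekedahl also indicates how his theorem extends to \'etale cohomology over other
fields. The construction above carries over, and the disjointness of $X$ and $Z$
again gives a short substitute for Proposition~\ref{morse}. We use the standard
theorems on \'etale cohomology in \cite[Ch.~VI]{Mil}: purity, Poincar\'e
duality, and the vanishing of $H^j(A)$ for $j>2\dim A$, or already for
$j>\dim A$ if $A$ is affine. The use of the last of these for a smooth section
of a singular variety follows \cite[Thm.~2.1]{GL}.

\begin{theorem}
Let $\kk$ be a field and $H$ a smooth affine $\kk$-group with reductive identity
component, whose centre contains a copy of $\Gm$ over $\kk$. For each $d\ge1$
there are a smooth, geometrically connected, projective $\kk$-variety $X$ of
dimension $d$ and an $H$-torsor $P\to X$ such that
\[
H^i(\B H_{\bar\kk},\Z/\ell)\longrightarrow H^i(X_{\bar\kk},\Z/\ell)
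\]
is an isomorphism for all $i<d$ and all integers $\ell$ invertible in $\kk$.
When $H=G\times\Gm$, the line bundle of $P/G\to X$ can be taken to be ample.
\end{theorem}
\begin{proof}
Fact (A) holds in every characteristic \cite[Appendix to Ch.~1]{MFK}, and the
formation of invariants commutes with extension of the field. Thus the choice of
$\lambda$ and $\chi$ and Lemmas~\ref{embedding} and~\ref{quotient} are valid
over $\kk$. Choose $n$ and $a$ as before. We need $a$ hypersurfaces that cut out
in $Y$ a smooth $X$ of dimension $d$ disjoint from $Z$. If $\kk$ is infinite,
general hyperplanes will do. If $\kk$ is finite we proceed as in
\cite[\S3]{An}. By \cite[Thm.~1.2]{Po}, given a smooth equidimensional
quasi-projective subscheme of $\PP^N$ and finitely many closed points outside
it, some hypersurface avoids the points and meets the subscheme in a smooth
divisor. We apply this $a$ times, each time avoiding one point on every
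component of what remains of $Z$. In both cases $L_\chi|_X$ is ample.

Now pass to $\bar\kk$, take coefficients in $\Z/\ell$ and ignore Tate twists.
The variety $Y\setminus X$ is a union of $a$ affine open sets of dimension $m$,
whose intersections are affine. By the Mayer--Vietoris spectral sequence,
$H^j(Y\setminus X)=0$ for $j\ge m+a$. In the same range $H^j(Z)=0$, since
$2\dim Z<2a\le m+a$. As $X$ is proper and contained in $M$, we have maps
\[
H^{j-2a}(X)\cong H^j_X(M)\longrightarrow H^j_c(M)\longrightarrow H^j(Y),
\]
and $H^j_X(M)=H^j_X(Y)$ by excision. For $j>m+a$ the vanishing for $Z$ makes the
last arrow bijective, and the vanishing for $Y\setminus X$ makes the composite
bijective. Hence the Gysin map $H^{j-2a}(X)\to H^j_c(M)$ is bijective for
$j>m+a$. Its Poincar\'e dual is the restriction $H^i(M)\to H^i(X)$ with
$i=2m-j$, which is therefore bijective for $i<d$.

Finally, $M$ is open in the vector bundle $[E/H]$ over the stack $\B H$, with
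complement of codimension $c$. By homotopy invariance and purity,
$H^i(\B H)\to H^i(M)$ is bijective for $i\le2c-2$, and so for $i<d$. The case
$i=0$ shows that $X$ is geometrically connected.
\end{proof}

Taking the limit over $\ell$ gives the statement with the profinite coefficients
used in \cite{Ek}. Over an algebraically closed field the hypothesis on $H$ says
just that the centre has positive dimension. Over other fields some such
rationality hypothesis is needed. For example, when $H$ is the circle group over
the reals, $H^2(\B H_\C,\Q_\ell(1))$ has no non-zero Galois-invariant element,
whereas a projective variety of positive dimension has an invariant ample class.

\section{Applications}

The applications in \cite[\S2]{Ek}, to flag bundles of non-special groups and to
the Grothendieck ring of varieties, use the approximation theorem only through
its statement. They can therefore be based on the proof above. We record one
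consequence of the homotopy version, for which no hypothesis on the group is
required.

\begin{corollary}
Let $G$ be a complex linear algebraic group and let $d\ge1$. There is an
algebraic $G$-torsor over a smooth projective variety $X$ of dimension $d$ from
which every topological principal $G$-bundle on a CW complex of dimension
$\le d$ can be pulled back.
\end{corollary}
\begin{proof}
In characteristic zero $G$ is the semidirect product of its unipotent radical,
which is contractible, and a reductive subgroup $G'$. So $\B G'\to\B G$ is a
homotopy equivalence. Apply Theorem~\ref{main} to $G'\times\Gm$, and let
$P\to X$ be the resulting torsor. Since $X\to\B G'\times\B\Gm$ is $d$-connected,
any map from a complex of dimension $\le d$ to $\B G'\times\{*\}$ lifts up to
homotopy to $X$. The $G$-torsor induced from the $G'$-torsor $P/\Gm\to X$ thus
has the required property.
\end{proof}

\end{document}
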